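\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\rv}{{\rm v}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Vol}{\operatorname{Vol}}

\title[Joint distribution of conjugate algebraic numbers]{Joint distribution of conjugate algebraic numbers: a short proof via multiples of a polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Conjugate algebraic numbers, weighted $l_p$-norm, random polynomials, mixed correlation functions, integer points}
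\subjclass[2020]{Primary 11N45; secondary 11C08, 60G55, 30C15}

\begin{document}

\begin{abstract}
G\"otze, Koleda and Zaporozhets counted tuples of $k$ real and $l$ complex conjugate algebraic numbers of degree $n$ and weighted $l_p$-height at most $Q$. They showed that the limit density is proportional to a correlation function of the zeros of a random polynomial, gave a formula for it, and bounded the rate of convergence. We give a short proof of these results for all $0<p\le\infty$ and all weights. The polynomials with prescribed zeros are the multiples of a single polynomial, so they form a linear space. Integrating over these spaces gives the density, and counting the unit cubes that they meet gives the rate. The argument also covers the Mahler measure.
\end{abstract}

\maketitle

\section{Introduction}

How are the conjugates of an algebraic number of degree $n$ placed relative to one another? Every interval contains infinitely many such numbers, so the question has a meaning only after they have been ordered by a height. One keeps the finitely many numbers of height at most $Q$, counts the tuples of conjugates that fall into a given set, and lets $Q$ grow.

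For the weighted $l_p$-heights the answer was found by G\"otze, Koleda and Zaporozhets~\cite{GKZ}. Their proof has two long parts. In the first, four exceptional sets of polynomials are parametrized one by one by Lipschitz maps, so that a lattice point theorem of Widmer~\cite{W10} can be applied. In the second, the correlation function is computed by solving for the lowest coefficients of a random polynomial, differentiating the resulting random map, and changing variables once more. A representation theorem of Barthe, Gu\'edon, Mendelson and Naor~\cite{BGMN} joins the two parts.

In this paper we replace both parts by two facts about the product $gh$ of two polynomials. First, if a normalized $g$ moves by $O(1/Q)$, then its multiples of size $O(Q)$ move by $O(1)$. This gives the error term without any parametrization of the exceptional sets (Lemma~\ref{lm-mult}). Second, the Jacobian of multiplication can be read off from division with remainder. This gives the density in its final form (Lemma~\ref{lm-jac}). Apart from basic analysis and algebra, the proof quotes only the area formula.

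The outer frame is the usual one and is shared with~\cite{GKZ}: compare a sum over integer polynomials with an integral, discard the reducible ones, and apply M\"obius inversion. The degree $n\ge1$ is fixed throughout.

Section~\ref{sc-def} sets up the notation. The counting theorems are stated in Section~\ref{sc-alg}, their link with random polynomials in Section~\ref{sc-rnd}, and the formulae for the density in Section~\ref{sc-formula}. The proofs occupy Sections~\ref{sc-proof}--\ref{sc-proof-full}.

\section{Basic definitions}\label{sc-def}

Let $V_r$ be the space of real polynomials $q=a_0+a_1X+\dots+a_rX^r$. We identify it with $\R^{r+1}$ and give it the Lebesgue measure. For a real or complex polynomial put $\|q\|:=\sum_i|a_i|$.

Fix $p\in(0,\infty]$ and positive weights $\bw=(w_0,\dots,w_n)$. The height of $q\in V_n$ is
\[
l_{p,\bw}[q]:=\Big(\sum_{i=0}^n|w_ia_i|^p\Big)^{1/p}\quad(p<\infty),\qquad
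l_{\infty,\bw}[q]:=\max_{0\le i\le n}|w_ia_i|.
\]
Its unit ball $\BB:=\{q\in V_n: l_{p,\bw}[q]\le1\}$ has volume
\begin{equation}\label{eq-vol}
\Vol(\BB)=\frac{\big(2\,\Gamma(1+\frac1p)\big)^{n+1}}{w_0\cdots w_n\,\Gamma(1+\frac{n+1}p)},
\end{equation}
where $1/\infty=0$; see~\eqref{eq-radial} below.

An integer polynomial is \emph{prime} if it is irreducible over $\mathbb Q$, its coefficients are coprime and its leading coefficient is positive. Each algebraic number is a zero of exactly one prime polynomial, from which it takes its degree and its height.

The constants implied by $O(\cdot)$ and $\ll$ depend only on $n$, $\bw$ and, where these occur, on the numbers $M,L$ of Definition~\ref{df-lip}. They never depend on $p$. For instance, $\|q\|\ll Q$ on $Q\BB$, because $l_{\infty,\bw}\le l_{p,\bw}$.

\section{Distribution of algebraic numbers}\label{sc-alg}

Let $\CC_+$ be the open upper half-plane. Fix integers $k,l\ge0$ with $1\le m:=k+2l\le n$, and regard $\Omega:=\R^k\times\CC_+^l$ as an open subset of $\R^m$. For $B\subset\Omega$ let $\Phi(Q,B)$ be the number of points of $B$ whose $k+l$ components are distinct zeros of one prime polynomial of degree $n$ and height at most $Q$.

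We write $\partial B$ for the boundary of $B$ relative to $\Omega$. It is contained in the boundary taken in $\R^m$, so the theorems below hold under either reading. The set $B$ may be unbounded.

\begin{theorem}[{\cite[Theorem~3.1]{GKZ}}]\label{th-limit}
There is a function $\rho_{p,\bw,k,l}:\Omega\to[0,\infty)$ such that, whenever $\partial B$ has Lebesgue measure zero,
\[
\lim_{Q\to\infty}\frac{\Phi(Q,B)}{Q^{n+1}}=\frac{\Vol(\BB)}{2\zeta(n+1)}\int_B\rho_{p,\bw,k,l}(\bu)\dd\bu .
\]
\end{theorem}

The function is written out in Corollary~\ref{cr-formula}. A rate of convergence requires more of the boundary.

\begin{definition}\label{df-lip}
A subset of $\R^m$ is of \emph{Lipschitz class} $(M,L)$ if it lies in the union of the images of $M$ maps $[0,1]^{m-1}\to\R^m$, each with Lipschitz constant at most $L$.
\end{definition}

Such a set has measure zero.

\begin{theorem}[{\cite[Theorem~3.4]{GKZ}}]\label{th-rate}
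If $\partial B$ is of Lipschitz class $(M,L)$, then for $Q\ge2$
\[
\left|\frac{\Phi(Q,B)}{Q^{n+1}}-\frac{\Vol(\BB)}{2\zeta(n+1)}\int_B\rho_{p,\bw,k,l}(\bu)\dd\bu\right|\le
\begin{cases}
CQ^{-1}\log Q,& n\le2,\ l=0,\\
CQ^{-1},&\text{otherwise},
\end{cases}
\]
where $C$ depends only on $n,M,L,\bw$.
\end{theorem}

\begin{remark}
The proof in~\cite{GKZ} assumes $n\ge2$, and the bound $CQ^{-1}$ does not extend to $n=1$. Indeed, for $n=1$, $p=\infty$, unit weights and $B=(0,1]$ we get $\Phi(Q,B)=\sum_{j\le Q}\varphi(j)$ with Euler's function $\varphi$. The remainder of this sum is not $O(Q)$~\cite{PC}.
\end{remark}

Before~\cite{GKZ}, the limit was known for the na\"{\i}ve height in three cases: one real number~\cite{K}, one complex number~\cite{GKZc}, and tuples of real conjugates~\cite{GKZr}. The scheme of~\cite{GKZ} was later adapted to the unit circle in~\cite{GGKZ}. We know of no other proof of the general statement. The Mahler measure is left aside in~\cite{GKZ}; for the total count with this height see~\cite{MV1,MV2}, and for tuples see Remark~\ref{rm-mahler}.

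The density $\rho_{p,\bw,k,l}$ has a probabilistic meaning, to which we turn next.

\section{Zeros of random polynomials}\label{sc-rnd}

Let $G=\xi_0+\xi_1X+\dots+\xi_nX^n$ be a random element of $V_n$ with a Borel density $f$. The discriminant is a non-zero polynomial in the coefficients, so almost surely $G$ has $n$ simple zeros. Let $\nu(A)$ be the number of them in $A\subset\CC$. A function $\rho_{k,l}$ on $\Omega$ is a \emph{mixed $(k,l)$-correlation function} of the zeros if
\begin{equation}\label{eq-corr}
\E\prod_{i=1}^{k+l}\nu(B_i)=\int_{B_1\times\dots\times B_{k+l}}\rho_{k,l}(\bu)\dd\bu
\end{equation}
for all pairwise disjoint Borel sets $B_1,\dots,B_k\subset\R$ and $B_{k+1},\dots,B_{k+l}\subset\CC_+$. The function $\rho_{1,0}$ goes back to Kac~\cite{Kac}. Higher correlations were studied by Bleher and Di~\cite{BD} and by Tao and Vu~\cite{TV}.

\begin{theorem}[{\cite[Theorem~4.1]{GKZ}}]\label{th-random}
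Let $\eta_0,\dots,\eta_n$ be independent, with common density $e^{-|t|^p}/(2\Gamma(1+\frac1p))$ if $p<\infty$, and uniform on $[-1,1]$ if $p=\infty$. Then in Theorems~\ref{th-limit} and~\ref{th-rate} one may take for $\rho_{p,\bw,k,l}$ the mixed $(k,l)$-correlation function of the zeros of
\[
G_{p,\bw}:=\sum_{i=0}^n\frac{\eta_i}{w_i}X^i .
\]
\end{theorem}

\section{General formula for $\rho_{p,\bw,k,l}$}\label{sc-formula}

To a point $\bu=(x_1,\dots,x_k,z_1,\dots,z_l)\in\R^k\times\CC^l$ we attach
\begin{gather*}
(\theta_1,\dots,\theta_m):=(x_1,\dots,x_k,z_1,\bar z_1,\dots,z_l,\bar z_l),\\
g_\bu:=\prod_{i=1}^m(X-\theta_i)\in V_m,\qquad \rv(\bu):=\prod_{i<j}|\theta_i-\theta_j|.
\end{gather*}
For $B\subset\Omega$ and non-zero $q\in V_n$ put
\[
N_B(q):=\#\{\bu\in B: g_\bu\text{ divides }q\},
\]
and let $N_B(0):=0$. Then $N_B\le n^n$, and $N_B(tq)=N_B(q)$ for real $t\ne0$. If the zeros of $q$ are simple, $N_B(q)$ counts the tuples of distinct zeros of $q$ that lie in $B$.

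\begin{theorem}[{cf.\ \cite[Theorem~5.1]{GKZ}}]\label{th-formula}
Let $G$ have density $f$, and define
\begin{equation}\label{eq-rho}
\rho_{k,l}(\bu):=2^l\,\rv(\bu)\int_{V_{n-m}}f(g_\bu h)\prod_{i=1}^m|h(\theta_i)|\dd h .
\end{equation}
Then $\E N_B(G)=\int_B\rho_{k,l}(\bu)\dd\bu$ for every Lebesgue measurable $B\subset\Omega$. In particular, $\rho_{k,l}$ is the mixed $(k,l)$-correlation function of the zeros of $G$.
\end{theorem}

The proof is in Section~\ref{sc-proof-formula} and does not use Section~\ref{sc-proof}. For independent coefficients the formula was found in~\cite{GKZb} for $l=0$ and in~\cite{GKZm,GKZ} in general; that independence is inessential is remarked in~\cite{GKZm}.

Let $\sigma_j$ be the $j$-th elementary symmetric function of $\theta_1,\dots,\theta_m$, with $\sigma_0=1$ and $\sigma_j=0$ unless $0\le j\le m$. Expanding $g_\bu h$ for $h=\sum_jt_jX^j$, we obtain from Theorems~\ref{th-random} and~\ref{th-formula} the expression given in~\cite{GKZ}.

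\begin{corollary}\label{cr-formula}
If $f_i$ denotes the density of $\eta_i/w_i$, then
\begin{multline*}
\rho_{p,\bw,k,l}(\bu)=2^l\,\rv(\bu)\int_{\R^{n-m+1}}\prod_{i=0}^nf_i\Big(\sum_{j=0}^{n-m}(-1)^{m-i+j}\sigma_{m-i+j}t_j\Big)\\
\times\prod_{i=1}^m\Big|\sum_{j=0}^{n-m}t_j\theta_i^j\Big|\dd t_0\dots\dd t_{n-m}.
\end{multline*}
\end{corollary}

When all the zeros are prescribed, the integral can be evaluated.

\begin{theorem}[{\cite[Theorem~5.7]{GKZ}}]\label{th-full}
If $k+2l=n$ and $\mathrm D$ denotes the discriminant, then
\[
\rho_{p,\bw,k,l}(\bu)=\frac{2^{l+1}}{(n+1)\Vol(\BB)}\cdot\frac{\sqrt{|\mathrm D[g_\bu]|}}{(l_{p,\bw}[g_\bu])^{n+1}} .
\]
\end{theorem}

\section{Proof of Theorems~\ref{th-limit}, \ref{th-rate} and~\ref{th-random}}\label{sc-proof}

\subsection{Methods of proof: multiples of a polynomial}

For complex polynomials $g,h$ of degree at most $n$ we have
\begin{equation}\label{eq-gelfond}
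\|g\|\,\|h\|\ll\|gh\|\le\|g\|\,\|h\| .
\end{equation}
The right half is the triangle inequality. The left half, a weak form of Gelfond's inequality, holds because $\|gh\|$ is continuous and positive on the compact set $\|g\|=\|h\|=1$.

A \emph{cell} of $V_r$ is a closed cube $a+[0,1]^{r+1}$ with $a\in\Z^{r+1}$. Bounding the error of a lattice point count by a number of cells is Lipschitz's classical method; see~\cite[Chapter~VI, \S2]{L}. The next lemma counts the cells that we need.

\begin{lemma}\label{lm-mult}
Let $1\le r\le n$ and $Q\ge1$. Let $\mathcal G\subset V_r$ be a union of $O(Q^{r-1})$ parts of diameter $O(1/Q)$, and suppose that $1\ll\|g\|\le1$ for $g\in\mathcal G$. Then the products $gh\in Q\BB$ with $g\in\mathcal G$ and $h\in V_{n-r}$ meet $O(Q^n)$ cells of $V_n$.
\end{lemma}

\begin{proof}
By~\eqref{eq-gelfond} we have $\|h\|\ll Q$, so $h$ lies in one of $O(Q^{n-r+1})$ cells of $V_{n-r}$. If $g,\tilde g$ lie in the same part and $h,\tilde h$ in the same one of these cells, then
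\[
\|gh-\tilde g\tilde h\|\le\|g-\tilde g\|\,\|h\|+\|\tilde g\|\,\|h-\tilde h\|\ll1 .
\]
Hence the products fall into $O(Q^{r-1}Q^{n-r+1})$ sets of bounded diameter, and each of these meets $O(1)$ cells.
\end{proof}

The same inequality controls the reducible polynomials. The result and its proof are classical~\cite{vdW,Ku}, and we include them for completeness.

\begin{lemma}\label{lm-red}
For $Q\ge1$, the number of reducible integer polynomials of degree $n$ in $Q\BB$ is $O(Q^n)$ if $n\ne2$, and $O(Q^2\log(Q+2))$ if $n=2$.
\end{lemma}

\begin{proof}
By Gauss's lemma such a polynomial is $gh$ with $g,h\in\Z[X]$ and $1\le r:=\deg g\le n/2$. By~\eqref{eq-gelfond}, $\|g\|\,\|h\|\ll Q$. For each positive integer $t\ll Q$ there are $O(t^r)$ choices of $g$ with $\|g\|=t$, and then $O((Q/t)^{n-r+1})$ choices of $h$. The total for a given $r$ is
\[
\ll Q^{n-r+1}\sum_{1\le t\ll Q}t^{2r-n-1}.
\]
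The sum is bounded if $2r<n$ and is $O(\log(Q+2))$ if $2r=n$. This gives $O(Q^n)$ unless $r=1$ and $n=2$.
\end{proof}

\subsection{Proof of Theorems~\ref{th-limit}, \ref{th-rate} and~\ref{th-random}}

Let $\partial B$ have measure zero. As in~\cite[Section~6.3]{GKZ}, we first locate the jumps of $N_B$. Let $Z$ be the set of all $q\in V_n$ such that
\begin{enumerate}
\item[(i)] $a_n=0$, or
\item[(ii)] $q$ has a multiple zero, or
\item[(iii)] $g_\bu$ divides $q$ for some $\bu\in\partial B$.
\end{enumerate}
This set has measure zero: (i) and (ii) are algebraic conditions, and (iii) describes the image of the null set $\partial B\times V_{n-m}$ under the smooth map $(\bu,h)\mapsto g_\bu h$.

Near a point $q\notin Z$ the $n$ zeros vary continuously and stay simple, by the implicit function theorem. The real ones stay real and the non-real ones stay non-real. No tuple of zeros of $q$ lies on $\partial B$, so none enters or leaves $B$. Thus $N_B$ is locally constant outside $Z$.

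\smallskip
\emph{All integer polynomials.} Put
\[
F:=N_B\ind_{\BB},\qquad I:=\int_{V_n}F(q)\dd q,\qquad S(Q):=\sum_{q\in\Z^{n+1}}F(q/Q).
\]
The function $F$ is bounded and has bounded support. It is continuous outside $Z$ and the sphere $\{l_{p,\bw}=1\}$, which is a null set by homogeneity. So $F$ is Riemann integrable, and
\begin{equation}\label{eq-S}
S(Q)=IQ^{n+1}+o(Q^{n+1}),\qquad Q\to\infty .
\end{equation}
For the rate we use the following lemma, proved in Section~\ref{ssc-cells}.

\begin{lemma}\label{lm-cells}
If $\partial B$ is of Lipschitz class $(M,L)$ and $Q\ge1$, then the function $q\mapsto F(q/Q)$ is constant on all but $O(Q^n)$ cells.
\end{lemma}

On the cell $a+[0,1]^{n+1}$, the integral of this function differs from $F(a/Q)$ by at most $n^n$, and not at all if the function is constant there. So in the Lipschitz case the error in~\eqref{eq-S} is $O(Q^n)$ for $Q\ge1$.

\smallskip
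\emph{Prime polynomials.} Let $S^*(Q)$ be the part of $S(Q)$ that comes from polynomials of degree $n$ irreducible over $\mathbb Q$, and put $R(Q):=S^*(Q)-IQ^{n+1}$. The ball $Q\BB$ contains $O(Q^{n+1})$ non-zero integer points for every $Q>0$, and $O(Q^n)$ integer points with $a_n=0$ for $Q\ge1$. Hence, by~\eqref{eq-S} and Lemma~\ref{lm-red},
\begin{equation}\label{eq-R1}
R(Q)\ll Q^{n+1}\quad(Q>0),\qquad R(Q)=o(Q^{n+1})\quad(Q\to\infty).
\end{equation}
In the Lipschitz case we get
\begin{equation}\label{eq-R2}
R(Q)\ll Q^n\log^\chi(Q+2)\quad(Q>0),
\end{equation}
where $\chi=1$ if $(n,l)=(2,0)$ and $\chi=0$ otherwise. For $Q<1$ this follows from~\eqref{eq-R1}. For $(n,l)=(2,1)$ there is no logarithm because a reducible quadratic has real zeros, so $N_B$ vanishes on it.

A prime polynomial has simple zeros and is determined by any one of them. Therefore $\Phi(Q,B)$ is the sum of $N_B(q)$ over the prime $q\in Q\BB$ of degree $n$. Every irreducible integer polynomial is $\pm d$ times a prime one, with a unique sign and a unique integer $d\ge1$. So $S^*(Q)=2\sum_{d\ge1}\Phi(Q/d,B)$, the sum being finite. M\"obius inversion and the identity $\sum_d\mu(d)d^{-n-1}=1/\zeta(n+1)$ give
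\begin{equation}\label{eq-main}
\Phi(Q,B)-\frac{I\,Q^{n+1}}{2\zeta(n+1)}=\frac12\sum_{d=1}^\infty\mu(d)R(Q/d).
\end{equation}
By~\eqref{eq-R1} and dominated convergence, the right-hand side is $o(Q^{n+1})$. In the Lipschitz case, with $Q\ge2$, it is $\ll\zeta(n)Q^n\log^\chi Q$ for $n\ge2$ by~\eqref{eq-R2}. For $n=1$ it is $\ll\sum_{d\le Q}Q/d+\sum_{d>Q}(Q/d)^2\ll Q\log Q$.

\smallskip
\emph{The constant.} It remains to prove the first equality in
\begin{equation}\label{eq-I}
\frac{I}{\Vol(\BB)}=\E N_B(G_{p,\bw})=\int_B\rho_{k,l}(\bu)\dd\bu ;
\end{equation}
the second is Theorem~\ref{th-formula} for $G=G_{p,\bw}$. If $p=\infty$, then $G_{p,\bw}$ is uniform on $\BB$ and there is nothing to prove. If $p<\infty$, its density is proportional to $\exp(-l_{p,\bw}[q]^p)$. We use the textbook computation of the volume of an $l_p$-ball. For any bounded measurable $N$ invariant under dilations,
\begin{equation}\label{eq-radial}
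\begin{split}
\int_{V_n}N(q)e^{-l_{p,\bw}[q]^p}\dd q&=\int_0^\infty e^{-s}\int_{s^{1/p}\BB}N(q)\dd q\dd s\\
&=\Gamma\Big(1+\frac{n+1}p\Big)\int_\BB N(q)\dd q .
\end{split}
\end{equation}
The case $N=1$ is~\eqref{eq-vol}. Dividing the case $N=N_B$ by it gives~\eqref{eq-I}. Together with~\eqref{eq-main}, this proves the three theorems.\qed

\subsection{Proof of Lemma~\ref{lm-cells}}\label{ssc-cells}

A cell that misses $Q\BB$ carries the value $0$. On a cell inside $Q\BB$ that misses $Z$, our function equals $N_B$ and is locally constant, hence constant. So we need to count only the cells that meet both $Q\BB$ and its complement, and those that meet $Z\cap Q\BB$.

\smallskip
\emph{The ball.} We use the familiar diagonal argument for monotone functions. By symmetry it is enough to consider the positive orthant, where the height is non-decreasing in each coefficient. Let $e:=(1,\dots,1)$. If the cell $a+[0,1]^{n+1}$ meets both $Q\BB$ and its complement, then
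\[
l_{p,\bw}[a]\le Q<l_{p,\bw}[a+e].
\]
This happens at most once on each diagonal $b,\,b+e,\,b+2e,\dots$, where $b$ is an integer point with $\min_ib_i=0$. It also forces $b\in Q\BB$, which leaves $O(Q^n)$ diagonals.

\smallskip
\emph{The set $Z$.} The points of $Q\BB$ with $a_n=0$ clearly meet $O(Q^n)$ cells.

A polynomial of degree $n$ with a multiple zero is divisible by $s^2$, where $s$ is a real polynomial of degree $j\in\{1,2\}$, $2j\le n$, and $\|s\|=1$. The unit sphere of $V_j$ splits into $O(Q^j)$ parts of diameter $O(1/Q)$. By~\eqref{eq-gelfond} the same is true of the set of its squares, and $1\ll\|s^2\|\le1$. Since $j\le2j-1$, Lemma~\ref{lm-mult} applies with $r=2j$.

For (iii), replace $g_\bu$ by its scalar multiple
\[
\hat g_\bu:=\prod_{i=1}^m\frac{X-\theta_i}{1+|\theta_i|}.
\]
Each factor has norm $1$, so $1\ll\|\hat g_\bu\|\le1$ by~\eqref{eq-gelfond}. Each factor is also a $2$-Lipschitz function of $\theta_i\in\CC$: it is the normalization of a vector of norm at least $1$, and in any normed space $\big\|\frac{a}{\|a\|}-\frac{b}{\|b\|}\big\|\le\frac{2\|a-b\|}{\|a\|}$. Changing one factor at a time, we get $\|\hat g_\bu-\hat g_{\tilde\bu}\|\le2m|\bu-\tilde\bu|$. Cutting $[0,1]^{m-1}$ into $\lceil Q\rceil^{m-1}$ equal cubes splits $\partial B$ into $O(Q^{m-1})$ parts of diameter $O(1/Q)$. So Lemma~\ref{lm-mult} applies to $\mathcal G=\{\hat g_\bu:\bu\in\partial B\}$ with $r=m$.\qed

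\begin{remark}\label{rm-mahler}
Theorems~\ref{th-limit} and~\ref{th-rate} remain true if the height is the Mahler measure $\mathrm M$. Here $\BB=\{q\in V_n:\mathrm M[q]\le1\}$, and the density is~\eqref{eq-rho} with $f=\ind_\BB/\Vol(\BB)$. The zeros of this random polynomial were studied in~\cite{SY}.

Indeed, $\mathrm M$ is multiplicative, continuous~\cite{M}, and satisfies $\|q\|\ll\mathrm M[q]\ll\|q\|$. So only the paragraph on the ball has to change, and we must count the cells that contain a polynomial $q$ of degree $n$ with $\mathrm M[q]=Q$. Following~\cite{MV2}, we factor $q$. It is $Q$ times a product of real polynomials of two kinds: $aX+b$ with $\max(|a|,|b|)=1$, and $aX^2+bX+c$ with $\max(|a|,|c|)=1$ and $|b|\le2$. A factor of degree $j$ lies in one of $O(Q^j)$ sets of diameter $O(1/Q)$. Hence $q$ lies in one of $O(Q^n)$ sets of bounded diameter.
\end{remark}

\section{Proof of Theorem~\ref{th-formula}}\label{sc-proof-formula}

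\subsection{Preliminaries}

Consider the map between spaces of dimension $n+1$
\[
T:\Omega\times V_{n-m}\to V_n,\qquad T(\bu,h):=g_\bu h .
\]
The factorization $q=g_\bu h$ also occurs in~\cite{GKZ}, where the idea is attributed to Koleda (see~\cite{K}). There it gives a substitution in the cofactor for fixed $\bu$; here we take $(\bu,h)$ as the variables from the start. The next lemma is a form of the classical fact that the Jacobian of multiplication is the resultant, which was used for $p$-adic zeros in~\cite[Corollary~2.5]{BCFG}. For $m=n$ compare~\cite[Lemma~7.2]{S}.

\begin{lemma}\label{lm-jac}
We have $|\det T'(\bu,h)|=2^l\,\rv(\bu)\prod_{i=1}^m|h(\theta_i)|$.
\end{lemma}

\begin{proof}
By continuity we may assume $\rv(\bu)\ne0$. Write $g=g_\bu$ and mark differentials by dots, so that $\dot T=\dot gh+g\dot h$. Since $g$ is monic, the passage from the monomials to the basis
\[
1,X,\dots,X^{m-1},\ g,Xg,\dots,X^{n-m}g
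\]
of $V_n$ has determinant $1$. In this basis $T'$ is block triangular. One diagonal block is the identity, acting on $\dot h$. The other is the matrix $A$ of the map that sends $\dot\bu\in\R^m$ to the remainder $s$ of $\dot gh$ modulo $g$.

Differentiating $g(\theta_i)=0$ gives $\dot g(\theta_i)=-g'(\theta_i)\dot\theta_i$, so
\[
s(\theta_i)=-g'(\theta_i)h(\theta_i)\,\dot\theta_i,\qquad i=1,\dots,m .
\]
In matrix form, $WA=-\operatorname{diag}\big(g'(\theta_i)h(\theta_i)\big)P$. Here $W$ is the Vandermonde matrix of the $\theta_i$, and $P$ is the matrix of $\dot\bu\mapsto(\dot\theta_1,\dots,\dot\theta_m)$. Each pair $(\operatorname{Re}z,\operatorname{Im}z)\mapsto(z,\bar z)$ contributes a factor $2$ to $|\det P|$. Take determinants and use
\[
|\det W|=\rv(\bu),\qquad\prod_{i=1}^m|g'(\theta_i)|=\rv(\bu)^2,\qquad|\det P|=2^l.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th-formula}}

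The area formula~\cite[3.2.3 and 3.2.5]{F} is the change of variables formula with multiplicities. It states that if $T$ is a $C^1$ map from an open subset of $\R^d$ to $\R^d$, $U$ is a Lebesgue measurable subset of its domain, and $f\ge0$ is Borel, then
\[
\int_{\R^d}\#\{y\in U:T(y)=q\}\,f(q)\dd q=\int_Uf(T(y))\,|\det T'(y)|\dd y .
\]
Take $U=B\times V_{n-m}$. A polynomial $q\ne0$ has exactly $N_B(q)$ preimages in $U$, because $q$ and $\bu$ determine $h$. So the left-hand side is $\E N_B(G)$. By Lemma~\ref{lm-jac} and Tonelli's theorem, the right-hand side is $\int_B\rho_{k,l}(\bu)\dd\bu$.

If $B=B_1\times\dots\times B_{k+l}$ with pairwise disjoint factors, then $N_B(G)=\prod_i\nu(B_i)$ almost surely. This gives~\eqref{eq-corr}.\qed

\section{Proof of Theorem~\ref{th-full}}\label{sc-proof-full}

For $m=n$ the cofactor $h$ is a constant $t$, and $\rv(\bu)=\sqrt{|\mathrm D[g_\bu]|}$. The density $f$ of $G_{p,\bw}$ is $\ind_\BB/\Vol(\BB)$ if $p=\infty$. If $p<\infty$, then by~\eqref{eq-radial}
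\[
f(q)=\frac{\exp(-l_{p,\bw}[q]^p)}{\Gamma(1+\frac{n+1}p)\Vol(\BB)} .
\]
In both cases the substitution $t\mapsto t/l_{p,\bw}[g_\bu]$ gives
\[
\int_\R|t|^nf(tg_\bu)\dd t=\frac{2}{(n+1)\Vol(\BB)\,(l_{p,\bw}[g_\bu])^{n+1}} ,
\]
where for $p<\infty$ we use $\int_0^\infty t^ne^{-t^p}\dd t=\Gamma(1+\frac{n+1}p)/(n+1)$. Inserting this in~\eqref{eq-rho} proves the theorem.\qed

\end{document}
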